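\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\As}{\mathcal{A}_{\mathrm{s}}}
\newcommand{\Aw}{\mathcal{A}_{\mathrm{w}}}
\newcommand{\ds}{\mathrm{d}_{\mathrm{s}}}
\newcommand{\dw}{\mathrm{d}_{\mathrm{w}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dc}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\title{On the strong global attractor of the 3D Navier-Stokes equations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheskidov and Foias proved that the weak global attractor of the 3D
Navier-Stokes equations is a strongly compact strong global attractor,
provided the solutions lying on it are strongly continuous. We give a
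short proof of this theorem that starts from the definition of a Leray-Hopf
solution. It rests on one estimate, which bounds the energy at a given time by
an average of the low-mode energy over the recent past. This estimate replaces
both the Aubin-Lions lemma and the separate argument previously needed to
reach strong convergence at a prescribed time.
\end{abstract}

\section{Introduction}

The long-time behavior of the Leray-Hopf solutions of the 3D Navier-Stokes
equations (NSE) is described by the weak global attractor $\Aw$ of Foias and
Temam \cite{FT}. This set is formed by the bounded solutions defined for all
real times, and it attracts in the weak topology of the energy space $H$.
One would like to know when it also attracts in the norm of $H$.

Ball \cite{B1} obtained a strong global attractor under the assumption that
all weak solutions are strongly continuous. Rosa \cite{R} and Cheskidov and
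Foias \cite{CF} showed that an assumption on the limit solutions is enough.
We consider the main theorem of \cite{CF} (Theorem~3.30 in the arXiv
version): if the solutions on $\Aw$ are strongly continuous, then the strong
global attractor exists, is strongly compact, and equals $\Aw$.

The proof in \cite{CF} goes through one-sided limits of the energy, Leray's
intervals of regularity, and gluing of solutions. The simplest proof known to
us is due to Cheskidov \cite[Sections 6 and 8]{C}; see \cite{CL,Lu} for
nonautonomous extensions. It has two analytic stages. The first is the
classical compactness theorem for Leray-Hopf solutions, which is taken from
the literature. There, bounds on the solutions in $L^2(V)$ and on their time
derivatives in $L^{4/3}(V')$, together with the Aubin-Lions lemma, give a
subsequence that converges strongly at almost every time to a Leray-Hopf
solution. In the second stage, the energy inequality carries strong
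convergence from a well-chosen earlier time to the time of interest. The
attractor is then obtained from the theory of $\omega$-limit sets.

The aim of this note is to replace both stages by a single lemma. Averaging
the energy inequality over its initial time, we find that every solution with
$|u|\leq\rho$ satisfies
\[
|u(t)|^2\leq\frac1\delta\int_0^\delta|P_\sigma u(t-\delta+\sigma)|^2\,d\sigma
+|g|\rho\delta,
\]
where $g$ is the force and each $P_\sigma$ is a projector of finite rank. The
right-hand side passes to weak limits by dominated convergence. Consequently, a
sequence of solutions that converges weakly at every time converges strongly
wherever the energy of the limit equals the limit of its past averages
(Lemma~\ref{l:key}). The limit need not be known to solve any equation, and so
the lemma can be used twice. It applies at almost every time, by Lebesgue's
differentiation theorem, and this shows that the limit is a Leray-Hopf solution
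(Lemma~\ref{l:limit}). The limit is then continuous by hypothesis, so the lemma
applies at every time, and the theorem follows (Theorem~\ref{thm:main}).

No compactness theorem for solutions is quoted, and no estimate of the time
derivative in $V'$ is needed. Only one subsequence is extracted, by the
Arzel\`a-Ascoli theorem for scalar functions. The other tools are the basic
theorems of Lebesgue integration.

The ingredients have earlier sources. Absorbing the high modes into the
dissipation, with a time-dependent cutoff, is Schonbek's Fourier splitting
\cite{Sch}, devised for decay estimates. Deducing strong convergence from a
time-weighted energy relation is the idea of Ball's energy method \cite{B2},
as used in \cite{R}. Extracting a limit coefficient by coefficient goes back to
Hopf \cite{H}. Lebesgue points of the energy are used in \cite{R,FRT} to
describe the admissible initial times in the energy inequality, and
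Lemma~\ref{l:attr} condenses standard arguments found in \cite{CF,C}. What we
contribute is the direct proof of Lemma~\ref{l:key} and its double use, which
we have not found in the literature.

\section{Trajectories and global attractors}

We adopt the terminology of \cite{CF}. Let $(X,\dd)$ be a metric space. For
each interval $J=[T,\infty)$ or $J=\R$, let $\Dc(J)$ be a set of functions
$J\to X$, called trajectories. We assume that $\Dc([0,\infty))\ne\emptyset$ and
that time translates and restrictions of trajectories are trajectories. Put
\[
R(t)X:=\{u(t):u\in\Dc([0,\infty))\},\qquad
\I:=\{u(0):u\in\Dc(\R)\}.
\]
By translation, every $u\in\Dc(\R)$ takes all its values in $\I$, and
\begin{equation}\label{e:incl}
\I\subset R(t)X,\qquad t\geq0.
\end{equation}

\begin{definition}
A set $K\subset X$ is $\dd$-attracting if $\sup_{x\in R(t)X}\dd(x,K)\to0$ as
$t\to\infty$. A $\dd$-global attractor is a closed $\dd$-attracting set that is
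minimal among such sets.
\end{definition}

\begin{lemma}\label{l:attr}
Suppose that whenever $t_n\to\infty$ and $u_n\in\Dc([-t_n,\infty))$, a
subsequence of $u_n(0)$ converges to a point of $\I$. Then $\I$ is compact and
is the unique $\dd$-global attractor.
\end{lemma}
\begin{proof}
By translation, the assumption says that every sequence $x_n\in R(t_n)X$ with
$t_n\to\infty$ has a subsequence converging to a point of $\I$. No such sequence
can stay at a positive distance from $\I$, so $\I$ is attracting. By
\eqref{e:incl}, every sequence in $\I$ is of this kind, so $\I$ is compact.
By \eqref{e:incl} again, each point of $\I$ is at distance zero from any
attracting set. Hence $\I$ lies in every closed attracting set.
\end{proof}

\section{3D Navier-Stokes equations}

\subsection{Functional setting}

Let $\Omega=[0,L]^3$ be a periodic box, and let $H$ and $V$ be the spaces of
periodic divergence-free vector fields of zero mean in $L^2(\Omega)^3$ and
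$H^1(\Omega)^3$, respectively. We write $(\cdot,\cdot)$ and $|\cdot|$ for the
inner product and norm of $H$, and $\|v\|=|\nabla v|$. Fix an orthonormal basis
$\{w_j\}$ of $H$ made of real trigonometric polynomials with
$-\Delta w_j=\lambda_jw_j$ and $0<\lambda_1\leq\lambda_2\leq\dots\to\infty$.
Then
\[
\|v\|^2=\sum_j\lambda_j(v,w_j)^2,\qquad v\in H,
\]
with the value $+\infty$ outside $V$. In particular, $\|\cdot\|$ is weakly lower
semicontinuous on $H$.

Given a viscosity $\nu>0$ and a time-independent force $g\in H$, the NSE read
\begin{equation}\label{NSE}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=g,\qquad\nabla\cdot u=0.
\end{equation}
Testing against $w_j$ leads to the functionals
\[
F_j(v):=(g,w_j)-\nu\lambda_j(v,w_j)+\int_\Omega((v\cdot\nabla)w_j)\cdot v\,dx.
\]
Since $\nabla w_j$ is bounded, $F_j$ is strongly continuous on $H$ and bounded
on bounded sets.

\begin{definition}\label{d:LH}
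A Leray-Hopf solution of \eqref{NSE} on $J$ is a weakly continuous function
$u:J\to H$ with $u\in L^2_{\mathrm{loc}}(J;V)$, such that
\begin{equation}\label{e:weak}
(u(t)-u(s),w_j)=\int_s^tF_j(u(r))\,dr
\end{equation}
for all $j$ and all $s\leq t$ in $J$, and
\begin{equation}\label{EI}
|u(t)|^2+2\nu\int_s^t\|u(r)\|^2\,dr\leq|u(s)|^2+2\int_s^t(g,u(r))\,dr
\end{equation}
for almost every $s\in J$ and all $t\geq s$.
\end{definition}

This is the class of solutions in \cite{CF}, where all test functions in $V$
are allowed. Indeed, the span of the $w_j$ is dense in $V$, and the terms
$\Delta u$ and $(u\cdot\nabla)u$ belong to $L^1_{\mathrm{loc}}(J;V')$ whenever
$u\in L^2_{\mathrm{loc}}(J;V)$.

Let $X=\{v\in H:|v|\leq\rho\}$, and let $\Dc(J)$ be the set of all Leray-Hopf
solutions on $J$ with values in $X$. In \cite{CF}, $X$ is an absorbing ball.
We allow any radius for which $\Dc([0,\infty))\neq\emptyset$, for instance any
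$\rho>|g|/(\nu\lambda_1)$. Let $\ds(u,v)=|u-v|$, and let $\dw$ be any metric
that induces the weak topology on $X$. The corresponding global attractors,
when they exist, are the strong global attractor $\As$ and the weak global
attractor $\Aw$.

\subsection{Strong convergence from the energy inequality}

\begin{lemma}\label{l:key}
Let $u_n\in\Dc([T,\infty))$, and let $u:[T,\infty)\to X$ be a weakly continuous
function such that $u_n(t)\to u(t)$ weakly for every $t\geq T$. Then
$u_n(t)\to u(t)$ strongly at every $t>T$ for which
\begin{equation}\label{e:Leb}
\lim_{\delta\to0+}\frac1\delta\int_{t-\delta}^t|u(r)|^2\,dr=|u(t)|^2.
\end{equation}
\end{lemma}
\begin{proof}
For $\sigma>0$, let $P_\sigma$ be the orthogonal projector onto the span of the
finitely many $w_j$ with $2\nu\sigma\lambda_j<1$. Then
\[
|v|^2-2\nu\sigma\|v\|^2=\sum_j(1-2\nu\sigma\lambda_j)(v,w_j)^2
\leq|P_\sigma v|^2,\qquad v\in V.
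\]
Take $0<\delta<t-T$ and put $a=t-\delta$. In the inequality \eqref{EI} for
$u_n$, bound $(g,u_n)$ by $|g|\rho$ and average over $s\in(a,t)$. By Fubini's
theorem,
\[
\begin{split}
|u_n(t)|^2&\leq\frac1\delta\int_a^t
\Big(|u_n(r)|^2-2\nu(r-a)\|u_n(r)\|^2\Big)\,dr+|g|\rho\delta\\
&\leq\frac1\delta\int_a^t|P_{r-a}u_n(r)|^2\,dr+|g|\rho\delta.
\end{split}
\]
The last integrand is at most $\rho^2$. For each $r\in(a,t)$ it converges to
$|P_{r-a}u(r)|^2\leq|u(r)|^2$, because $P_{r-a}$ has finite rank. Dominated
convergence gives
\[
\limsup_{n\to\infty}|u_n(t)|^2\leq\frac1\delta\int_{t-\delta}^t|u(r)|^2\,dr
+|g|\rho\delta.
\]
Letting $\delta\to0$, we obtain $\limsup_n|u_n(t)|\leq|u(t)|$. Therefore
\[
|u_n(t)-u(t)|^2=|u_n(t)|^2-2(u_n(t),u(t))+|u(t)|^2\to0.\qedhere
\]
\end{proof}

\subsection{The weak global attractor}

The next lemma and theorem are classical \cite{FT,CF}. We derive them from
Lemma~\ref{l:key}.

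\begin{lemma}\label{l:limit}
Let $t_n\to\infty$ and $u_n\in\Dc([-t_n,\infty))$. Then there is $u\in\Dc(\R)$
such that, along a subsequence, $u_n(t)\to u(t)$ weakly for every $t\in\R$.
\end{lemma}
\begin{proof}
Each half-line $[T,\infty)$ lies in the domain of $u_n$ for large $n$. The
scalar functions $(u_n(\cdot),w_j)$ are bounded by $\rho$ and, by
\eqref{e:weak}, have Lipschitz constant at most $\sup_X|F_j|$. By the
Arzel\`a-Ascoli theorem and a diagonal argument, along one subsequence they
converge locally uniformly on $\R$, for every $j$, to continuous functions
$c_j$. Since $\sum_jc_j(t)^2\leq\rho^2$, the function $u=\sum_jc_jw_j$ is
$X$-valued and weakly continuous, and $u_n(t)\to u(t)$ weakly for every $t$.

The function $|u|^2$ is bounded and measurable, so \eqref{e:Leb} holds almost
everywhere by Lebesgue's differentiation theorem. By Lemma~\ref{l:key},
$u_n(t)\to u(t)$ strongly for almost every $t$. Hence \eqref{e:weak} passes to
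the limit by dominated convergence.

For almost every $s$, we have $|u_n(s)|\to|u(s)|$, and \eqref{EI} holds for all
$t\geq s$ and all $u_n$ defined at $s$. Fix such an $s$ and any $t\geq s$. The
right-hand side of \eqref{EI} for $u_n$ converges to that for $u$. The left-hand
side for $u$ is at most the lower limit of that for $u_n$, by weak lower
semicontinuity of the norms and Fatou's lemma. Thus $u$ satisfies \eqref{EI}.
In particular $u\in L^2_{\mathrm{loc}}(\R;V)$, and so $u\in\Dc(\R)$.
\end{proof}

\begin{theorem}\label{t:weak}
The weak global attractor exists, and $\Aw=\I$.
\end{theorem}
\begin{proof}
Lemma~\ref{l:limit} verifies the assumption of Lemma~\ref{l:attr} for
$\dd=\dw$.
\end{proof}

\subsection{The strong global attractor}

As in \cite{CF}, the solutions on the weak global attractor are the elements
of $\Dc(\R)$.

\begin{theorem}[Cheskidov, Foias]\label{thm:main}
Suppose that $\Dc(\R)\subset C(\R;H)$. Then $\Aw$ is strongly compact and is
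the strong global attractor: $\As=\Aw$.
\end{theorem}
\begin{proof}
Let $t_n\to\infty$ and $u_n\in\Dc([-t_n,\infty))$, and take the subsequence and
the limit $u\in\Dc(\R)$ from Lemma~\ref{l:limit}. Since $u$ is strongly
continuous, \eqref{e:Leb} holds at $t=0$. By Lemma~\ref{l:key},
$u_n(0)\to u(0)\in\I$ strongly. Now Lemma~\ref{l:attr} with $\dd=\ds$ shows that
$\I$ is strongly compact and is the strong global attractor, and $\I=\Aw$ by
Theorem~\ref{t:weak}.
\end{proof}

\begin{remark}
The same proof works on a smooth bounded domain with no-slip boundary
conditions. One takes for $w_j$ the Stokes eigenfunctions, which are smooth up
to the boundary.
\end{remark}

\end{document}
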